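\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\epsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Merit factors and Singer parameters]{Merit factors of polynomials derived from difference sets with Singer parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"unther and Schmidt conjectured that the Littlewood polynomials derived from Maschietti, Dillon-Dobbertin, and No-Chung-Yun difference sets have the same asymptotic merit factor as those derived from Singer difference sets. We prove this for all Dillon-Dobbertin and No-Chung-Yun difference sets and for the Maschietti difference sets of all known monomial hyperovals. The asymptotic merit factor is thereby determined for every known family of cyclic difference sets with Hadamard parameters. More generally, we find the limit of the normalised $L^\alpha$ norm of these polynomials for every $\alpha>0$. The main tool is an estimate for sums of products of Gauss sums over $\F_q$ that remains effective for certain exponents as large as $\sqrt q$.
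\end{abstract}

\maketitle

\section{Introduction}

A \emph{Littlewood polynomial} is a polynomial with coefficients in $\{-1,1\}$. For $\alpha>0$, write
\[
\norm{f}_\alpha=\bigg(\int_0^1\abs{f(e^{2\pi ix})}^\alpha\,dx\bigg)^{1/\alpha}.
\]
The \emph{merit factor}
\[
F(f)=\frac{\norm{f}_2^4}{\norm{f}_4^4-\norm{f}_2^4}
\]
measures how close $\abs f$ is to being constant on the unit circle or, equivalently, how small the aperiodic autocorrelations of the coefficients are. According to a recent preprint~\cite{OpenAI}, the merit factor of Littlewood polynomials is unbounded. We are concerned with a different question, raised by Jensen, Jensen, and H{\o}holdt~\cite{JJH} in 1991: what is the asymptotic merit factor of the polynomials that come from cyclic difference sets?

Let $D$ be a subset of a cyclic group of order $n$ with generator $\theta$. Put $a_j=1$ if $\theta^j\in D$ and $a_j=-1$ otherwise, and for integers $r$ and $t>0$ define
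\begin{equation}\label{eqn:frt}
f_{r,t}(z)=\sum_{j=0}^{t-1}a_{j+r}z^j.
\end{equation}
Following~\cite{GS}, we call $f=f_{0,n}$ a \emph{characteristic polynomial} of $D$. The set $D$ is an $(n,k,\lambda)$ \emph{difference set} if $\abs D=k$ and each nonidentity element is a quotient of two elements of $D$ in exactly $\lambda$ ways. The parameters of interest here are the \emph{Hadamard parameters} $(4h-1,2h-1,h-1)$, which are called \emph{Singer parameters} when $h$ is a power of two. Up to equivalence and complementation, the known cyclic difference sets with Hadamard parameters belong to the following families (see the survey~\cite{Sch}):
\begin{enumerate}[(A)]
\item Paley, Singer, and twin-prime difference sets,
\item Gordon-Mills-Welch and Hall difference sets,
\item Maschietti, Dillon-Dobbertin, and No-Chung-Yun difference sets.
\end{enumerate}
The asymptotic merit factors for (A) were obtained in~\cite{HJ},~\cite{JJH}, and~\cite{JKS}, and those for (B) by G\"unther and Schmidt~\cite{GS}. For (C), G\"unther and Schmidt conjectured at the end of~\cite[Section~1]{GS} that the answer is the same as for Singer difference sets.

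We prove this conjecture for every known member of the families (C) (Theorem~\ref{thm:mf}). We also show that the agreement with Singer difference sets extends from the $L^4$ norm to all $L^\alpha$ norms, and that the same is true of Gordon-Mills-Welch difference sets (Theorem~\ref{thm:norms}). One qualification is needed. Maschietti's construction accepts an arbitrary monomial hyperoval, and these have not been classified. We treat all known ones, but have no argument for an arbitrary further one, should it exist.

Some comments on the method follow. The character values of the sets in (C) are products of three Gauss sums $G(\chi^e)$ over $\F_q$, and we have to exhibit cancellation in their correlations. The estimates of Katz~\cite{Kat90} and Rojas-Le\'on~\cite{RL} do this when the exponents $e$ are small. Applied directly, they save a factor of about $\sqrt q/\abs e$, which is useless for exponents such as $2^{(m+1)/2}+1$ when $q=2^m$. However, the offending exponents are simple polynomials in a square, cube, or fourth root of a power of $2$ modulo $q-1$. We therefore realise $\F_q^*$ as the set of fixed points of a root of the Frobenius map on a torus of dimension two, three, or four. This is the device by which the Suzuki and Ree groups are defined (see~\cite[Section~11]{DL}). On that torus the exponents become endomorphisms of small degree. A trace formula of Varshavsky~\cite{Var}, combined with a vanishing theorem from~\cite{GL} and~\cite{RL}, then saves a power of $q$.

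\section{Results}\label{sec:results}

Throughout, $q=2^m$ and $n=q-1$, and $\Tr$ is the absolute trace on $\F_q$. For real $T>0$, define $\varphi(T)$ by
\[
\frac1{\varphi(T)}=1-\frac{2T}3+4\sum_{j\ge1}\max\bigg(0,1-\frac jT\bigg)^2.
\]
This is the function $\varphi_0(0,T)$ of~\cite{GS}.

Each of the following sets is a difference set in $\F_q^*$ and consists of the nonzero values of a two-to-one map on $\F_q$. Either the set or its complement has Singer parameters.

Let $k$ be coprime to $n$ and suppose that $x\mapsto x^k+x$ is two-to-one. The nonzero values of this map form a \emph{Maschietti difference set}~\cite{Mas},~\cite{EHKX}. Up to the substitutions $k\mapsto 1/k$ and $k\mapsto1-k$ modulo $n$, the known exponents are $k=2^i$ with $\gcd(i,m)=1$ and, for odd $m$,
\[
k=6,\qquad k=3\sigma+4,\qquad k=\sigma+\gamma,
\]
where $\sigma$ and $\gamma$ are the powers of two with $\sigma^2\equiv2$ and $\gamma^2\equiv\sigma\pmod n$. They correspond to the translation and Segre hyperovals and to the two hyperovals of Glynn~\cite{Gly}. We say that the resulting difference sets are of \emph{known type}.

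Now let $d=4^k-2^k+1$. If $\gcd(k,m)=1$ and $0<k<m/2$, then the nonzero values of
\[
x\mapsto(x+1)^d+x^d+1
\]
form a \emph{Dillon-Dobbertin difference set}~\cite{DD}. If $3k\equiv\pm1\pmod m$, then the nonzero values of
\[
x\mapsto(x+1)^d+x^d
\]
form a \emph{No-Chung-Yun difference set}~\cite{NCY},~\cite{DD}.

\begin{theorem}\label{thm:mf}
Let $q$ take values in an infinite set of powers of two. For each $q$, let $f$ be a characteristic polynomial of a Dillon-Dobbertin difference set, a No-Chung-Yun difference set, or a Maschietti difference set of known type in $\F_q^*$. Let $T>0$ be real. If $t/q\to T$, then $F(f_{r,t})\to\varphi(T)$ as $q\to\infty$.
\end{theorem}

The generator $\theta$, the shift $r$, and the parameter $k$ may vary arbitrarily with $q$. In particular, the theorem covers all equivalent difference sets. We have $\varphi(1)=3$, and the maximum of $\varphi$ is $3.342065\dots$, the largest root of $7X^3-33X^2+33X-3$ (see~\cite{JKS}).

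Our second theorem also applies to \emph{Gordon-Mills-Welch difference sets}. These are the sets $\{ab:a\in A,\,b\in B\}$, where $A$ is the set of elements of $\F_q$ with trace $1$ to a proper subfield $\F_{q_0}$ and $B$ is any difference set of size $q_0/2$ in $\F_{q_0}^*$. The case $q_0=2$ gives the Singer difference sets. Define the random variable
\[
Z_T=\sum_{j\in\Z}U_j\,\frac{\sin(\pi T(j+x))}{\pi(j+x)},
\]
where $x$ is uniform on $[-\frac12,\frac12]$, each $U_j$ is uniform on the unit circle, and all are independent.

\begin{theorem}\label{thm:norms}
Let $f$ be as in Theorem~\ref{thm:mf} or a characteristic polynomial of a Gordon-Mills-Welch difference set in $\F_q^*$. Let $T>0$ be real and suppose that $t/q\to T$ as $q\to\infty$. Then the distribution of $\abs{f_{r,t}}/\sqrt q$ on the unit circle tends to that of $\abs{Z_T}$ and, for every real $\alpha>0$,
\[
\norm{f_{r,t}}_\alpha/\sqrt q\to(\E\abs{Z_T}^\alpha)^{1/\alpha}.
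\]
\end{theorem}

For Singer difference sets, $t=n$, and even integers $\alpha$, these limits were computed in~\cite{GS2}. A random series of this kind, with random signs in place of the $U_j$, was introduced for Fekete polynomials by Klurman, Lamzouri, and Munsch~\cite{KLM}.

In Section~\ref{sec:calc} we reduce both theorems to a correlation estimate. Sections~\ref{sec:background} and~\ref{sec:sums} provide the bounds for Gauss sums, and the remaining four sections establish the correlation estimate for each family in turn.

\section{Asymptotic norm calculation}\label{sec:calc}

Let $f(z)=\sum_{j=0}^{n-1}a_jz^j$ be a Littlewood polynomial. Extend its coefficients with period $n$, define $f_{r,t}$ by~\eqref{eqn:frt}, and write $\e_u=e^{2\pi iu/n}$. For a positive integer $l$ and $\mathbf a,\mathbf b\in(\Z/n\Z)^l$, put
\[
L_f(\mathbf a,\mathbf b)=\frac1{n^{l+1}}\sum_{u\in\Z/n\Z}\;\prod_{h=1}^lf(\e_{u+\mathbf a_h})\overline{f(\e_{u+\mathbf b_h})}.
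\]
Let $I(\mathbf a,\mathbf b)$ be $1$ if $\mathbf b$ is a permutation of $\mathbf a$ and $0$ otherwise, and write
\[
\Delta_l(f)=\max_{\mathbf a,\mathbf b}\,\abs{L_f(\mathbf a,\mathbf b)-I(\mathbf a,\mathbf b)}.
\]
The following criterion extends~\cite[Theorem~4.2~(i)]{JKS}, which concerns $l=2$.

\begin{theorem}\label{thm:criterion}
Let $n$ take values in an infinite set of odd positive integers and, for each $n$, let $f$ be a Littlewood polynomial of degree $n-1$. Suppose that $(\log n)^{2l}\Delta_l(f)\to0$ for each fixed $l$ and that $t/n\to T>0$. Then $\abs{f_{r,t}}/\sqrt n$ tends to $\abs{Z_T}$ in distribution, its moments of all positive real orders tend to those of $\abs{Z_T}$, and $F(f_{r,t})\to\varphi(T)$.
\end{theorem}

\begin{proof}
By Fourier inversion, for $u\in\Z$ and $\abs x\le\frac12$,
\[
f_{r,t}(e^{2\pi i(u+x)/n})=\e_u^{-r}\sum_{\abs j<n/2}c_j(x)f(\e_{u-j}),
\]
where
\[
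c_j(x)=\frac{\e_j^r}n\sum_{w=0}^{t-1}e^{2\pi iw(j+x)/n}.
\]
We have $c_j(x)=O(1/(1+\abs j))$ uniformly in $x$, so that $\sum_j\abs{c_j(x)}=O(\log n)$. Expand the $2l$-th power of the modulus, average over $u$, and integrate over $x$. Since $I(\mathbf a,\mathbf b)$ is the expectation of $\prod_hU_{\mathbf a_h}\overline{U_{\mathbf b_h}}$, we get
\[
\frac{\norm{f_{r,t}}_{2l}^{2l}}{n^l}=\E\bigg|\sum_{\abs j<n/2}c_j(x)U_j\bigg|^{2l}+O\big((\log n)^{2l}\Delta_l(f)\big).
\]
The expectation depends only on the moduli $\abs{c_j(x)}$. Write
\[
s_j(x)=\frac{\sin(\pi T(j+x))}{\pi(j+x)}.
\]
By dominated convergence, the sequence $(\abs{c_j(x)})_j$ tends to $(\abs{s_j(x)})_j$ in $\ell^2$, uniformly in $x$. For constants $c_j$ we have $\E\abs{\sum c_jU_j}^{2l}\le l!\,(\sum\abs{c_j}^2)^l$. Hence the $2l$-th moment of $\abs{f_{r,t}}/\sqrt n$ tends to $\E\abs{Z_T}^{2l}$. The same inequality shows that $\abs{Z_T}^2$ has a finite exponential moment, so it is determined by its moments. This gives convergence in distribution, and uniform integrability gives convergence of all positive moments.

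Finally, Poisson summation gives $\sum_js_j(x)^2=\sum_j\max(0,T-\abs j)e^{2\pi ijx}$. Therefore $\E\abs{Z_T}^2=T$ and
\begin{align*}
\E\abs{Z_T}^4&=\int_{-1/2}^{1/2}\bigg(2\Big(\sum_js_j(x)^2\Big)^2-\sum_js_j(x)^4\bigg)dx\\
&=2\sum_{j\in\Z}\max(0,T-\abs j)^2-\frac{2T^3}3.
\end{align*}
Thus $1/F(f_{r,t})\to\E\abs{Z_T}^4/T^2-1=1/\varphi(T)$.
\end{proof}

Theorems~\ref{thm:mf} and~\ref{thm:norms} follow from Theorem~\ref{thm:criterion} together with Propositions~\ref{pro:mas},~\ref{pro:dd},~\ref{pro:ncy}, and~\ref{pro:gmw}, which show that $\Delta_l(f)=O(q^{-\delta})$ for some $\delta>0$. From now on, $q$ is large and implied constants depend only on~$l$.

\section{Some background on Gauss sums}\label{sec:background}

Write $\psi(x)=(-1)^{\Tr(x)}$. For a multiplicative character $\chi$ of $\F_q$, let
\[
G(\chi)=\sum_{x\in\F_q^*}\chi(x)\psi(x).
\]
For nontrivial $\chi$ we set $\chi(0)=0$. The following facts (see~\cite{BEW}) will be used without comment. We have $G(\overline\chi)=\overline{G(\chi)}$ and $G(\chi^2)=G(\chi)$. For trivial $\chi$ we have $G(\chi)=-1$. For nontrivial $\chi$ we have $\abs{G(\chi)}=\sqrt q$ and $\sum_x\chi(x)\psi(ax)=\overline\chi(a)G(\chi)$. If $\phi$, $\chi$, and $\phi\chi$ are nontrivial, then
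\[
\sum_{x\in\F_q}\phi(x)\chi(1+x)=\frac{G(\phi)G(\chi)}{G(\phi\chi)}.
\]

We also need two results from $\ell$-adic cohomology, which is always taken over $\overline\F_2$. Let $\mathcal X$ be the direct limit, under composition with norms, of the groups of multiplicative characters of the finite extensions of $\F_q$. It is isomorphic to the group of roots of unity of odd order. We write $[\zeta]$ for the element of the group ring $\Z[\mathcal X]$ given by $\zeta\in\mathcal X$.

Let $v_1,\dots,v_M$ be nonzero vectors in $\Z^g$, let $\eta_1,\dots,\eta_M$ be multiplicative characters of $\F_q$, and let $\lambda\in(\F_q^*)^g$. Define $\pi:\Gm^M\to\Gm^g$ by $\pi(x)=\prod_ix_i^{v_i}$ and put $V=\pi^{-1}(\lambda)$. Let $\cL$ be the product of Artin-Schreier and Kummer sheaves on $\Gm^M$ with trace function $\prod_i\eta_i(x_i)\psi(x_i)$.

\begin{lemma}\label{lem:coh}
Suppose that, for some primitive vector $v\in\Z^g$,
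\begin{equation}\label{eqn:nondeg}
\sum_{i\,:\,v_i=\mu_iv}\sgn(\mu_i)\sum_{\zeta^{\mu_i}=\eta_i}[\zeta]\ne0\quad\text{in $\Z[\mathcal X]$},
\end{equation}
where the outer sum is over all $i$ for which $v_i$ is a multiple of $v$. Then the following hold.
\begin{enumerate}[(i)]
\item $H^i_c(V,\cL)=0$ for $i\ge M$.
\item $\sum_i\dim H^i_c(V,\cL)\le(2H)^C$, where $H$ is the largest magnitude of an entry of $v_1,\dots,v_M$ and $C$ depends only on $M$ and $g$.
\item If $g=1$, then $\sum_i\dim H^i_c(V,\cL)\le\abs{v_1}+\dots+\abs{v_M}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $\mathcal K=R\pi_!\cL[M]$ has stalk $R\Gamma_c(V,\cL)[M]$ at $\lambda$. It is a hypergeometric perverse sheaf in the sense of Gabber and Loeser~\cite{GL}; see~\cite[Section~2]{RL}. Its class in the group of hypergeometric objects is computed in~\cite[Section~3]{RL}, and the component of this class in the direction $v$ is the left-hand side of~\eqref{eqn:nondeg}. By~\cite[Lemma~1]{RL}, the nonvanishing of this component implies $\mathcal H^0(\mathcal K)=0$. This proves~(i).

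Part (ii) is a special case of Katz's bound~\cite[Theorem~12]{Kat01}, which is polynomial in the degrees of the defining equations and independent of the field and the characters.

If $g=1$, then $\mathcal K$ is geometrically a translate of a hypergeometric complex with at most $\sum\abs{v_i}$ characters~\cite[Theorem~8.9.1]{Kat90}. Its generic rank is at most the number of these characters~\cite[Section~8.4]{Kat90}. By perversity and (i), the only nonzero cohomology sheaf is $\mathcal H^{-1}(\mathcal K)$. This sheaf has no punctual sections, so its stalks have dimension at most the generic rank.
\end{proof}

Let $\Fr$ denote the Frobenius morphism relative to $\F_2$, which squares all coordinates. The next lemma is Varshavsky's effective form of Fujiwara's trace formula. It is~\cite[Theorem~1.2.2~(c)]{Var} for the correspondence $(\Phi_0,\mathrm{id})$, for which the ramification bound in that theorem equals $1$.

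\begin{lemma}\label{lem:trace}
Let $W$ be a proper variety and $\Phi_0:W\to W$ a morphism, both defined over $\F_2$, and put $\Phi=\Fr\circ\Phi_0$. Let $\mathcal F$ be a constructible $\ell$-adic sheaf on $W$ over $\overline\F_2$, equipped with a morphism $\Phi^*\mathcal F\to\mathcal F$. Then
\[
\sum_i(-1)^i\operatorname{tr}(\Phi\mid H^i(W,\mathcal F))=\sum_{\Phi(x)=x}\operatorname{tr}(\Phi\mid\mathcal F_x).
\]
\end{lemma}

\section{Sums of products of Gauss sums}\label{sec:sums}

Given integers $e_1,\dots,e_s$, write
\begin{equation}\label{eqn:X}
X(\chi)=q^{-s/2}\,G(\chi^{e_1})\cdots G(\chi^{e_s}).
\end{equation}
Throughout this section, $\beta_1,\dots,\beta_l,\gamma_1,\dots,\gamma_l$ are multiplicative characters of $\F_q$ such that $(\gamma_h)$ is not a permutation of $(\beta_h)$. For $\lambda\in\F_q^*$, we wish to bound
\[
S_\lambda=\frac1n\sum_\chi\chi(\lambda)\prod_{h=1}^lX(\chi\beta_h)\overline{X(\chi\gamma_h)},
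\]
where $\chi$ runs over all multiplicative characters. Put $N=2ls$ and let $(E_\nu,\alpha_\nu)$, for $1\le\nu\le N$, run through the pairs $(e_i,\beta_h^{e_i})$ and $(-e_i,\gamma_h^{-e_i})$. Expanding the Gauss sums and summing over $\chi$ gives
\begin{equation}\label{eqn:S}
S_\lambda=q^{-N/2}\sum_{\substack{x_1,\dots,x_N\in\F_q^*\\ \lambda x_1^{E_1}\cdots x_N^{E_N}=1}}\;\prod_{\nu=1}^N\alpha_\nu(x_\nu)\psi(x_\nu).
\end{equation}

Call a list of odd integers \emph{admissible} if, for every positive integer $w$, the members of the list that divide $w$ have a nonzero sum. The lists
\[
(1),\qquad(1,-3),\qquad(1,5,-3),\qquad(1,-3,2^k+1)\quad(k\ge1)
\]
are admissible.

\begin{lemma}\label{lem:adm}
If $(e_1,\dots,e_s)$ is admissible, then $\sum_\nu\sgn(E_\nu)\sum_{\zeta^{E_\nu}=\alpha_\nu}[\zeta]$ is nonzero in $\Z[\mathcal X]$.
\end{lemma}

\begin{proof}
The element in question equals
\[
\bigg(\sum_{h=1}^l\big([\beta_h]-[\gamma_h]\big)\bigg)\bigg(\sum_{i=1}^s\sgn(e_i)\sum_{\zeta^{e_i}=1}[\zeta]\bigg),
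\]
and the first factor is nonzero. Work in a finite cyclic subgroup of $\mathcal X$ that supports both factors and identify it with a group of roots of unity. Each of its characters has the form $\zeta\mapsto\zeta^w$ with $w>0$ and maps the second factor to $\sum_{e_i\mid w}e_i\ne0$. Hence the second factor is not a zero divisor.
\end{proof}

Our first estimate is suited to small exponents.

\begin{proposition}\label{pro:small}
If $(e_1,\dots,e_s)$ is admissible, then for all $\lambda\in\F_q^*$,
\[
\abs{S_\lambda}\le2l\,(\abs{e_1}+\dots+\abs{e_s})\,q^{-1/2}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:adm}, we can apply Lemma~\ref{lem:coh} with $g=1$, $M=N$, and $v_\nu=E_\nu$. Deligne's theorem~\cite{Del} bounds the eigenvalues of Frobenius on $H^i_c(V,\cL)$ by $q^{i/2}$, and only degrees $i\le N-1$ occur. Now apply Grothendieck's trace formula to~\eqref{eqn:S}.
\end{proof}

Our second estimate is the heart of the paper.

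\begin{proposition}\label{pro:large}
Let $g\ge2$, $j\ge0$, and $a,b\ge1$ be integers with $\gcd(a,g)=1$ and $aj+bg=m$. Let $\rho=2^\kappa$, where $\kappa\ge0$ satisfies
\[
g\kappa\equiv j\pmod m\quad\text{and}\quad a\kappa\equiv-b\pmod m.
\]
Let $P_1,\dots,P_s\in\Z[z]$ have degree less than $g$ and coefficients of magnitude at most $H$. Suppose that the constant polynomials among them form an admissible list and that each of the others has at least two nonzero coefficients. If $e_i=P_i(\rho)$ for all $i$, then
\[
\abs{S_1}\le(2^{j+1}H)^C\,q^{-1/(2g)},
\]
where $C$ depends only on $g$, $l$, and $s$.
\end{proposition}

\begin{proof}
\emph{Step 1: a root of Frobenius.} Define endomorphisms of the torus $\mathbb T=\Gm^g$ and of the additive group $\mathbb A^g$ by
\[
\tau(x_0,\dots,x_{g-1})=(x_1,\dots,x_{g-1},x_0^{2^j})\quad\text{and}\quad\Phi=\tau^a\Fr^b.
\]
Then $\tau^g=\Fr^j$ and $\Phi^g=\Fr^m$, so the fixed points of $\Phi$ have coordinates in $\F_q$. On points with coordinates in $\F_q$, the map $\tau\Fr^{-\kappa}$ has order dividing $g$ and its $a$-th power is $\Phi$. As $\gcd(a,g)=1$, the two maps have the same fixed points. These are the points $(x,x^\rho,\dots,x^{\rho^{g-1}})$ with $x\in\F_q$. Via the first coordinate, we identify the fixed points in $\mathbb T$ and in $\mathbb A^g$ with $\F_q^*$ and $\F_q$, respectively.

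For $P\in\Z[z]$, the endomorphism $P(\tau)$ of $\mathbb T$ commutes with $\Phi$ and acts on the fixed points by $x\mapsto x^{P(\rho)}$. Write $E_\nu=R_\nu(\rho)$, where $R_\nu$ is the appropriate polynomial $\pm P_i$, and put
\[
V=\bigg\{(\mathbf x_1,\dots,\mathbf x_N)\in\mathbb T^N:\prod_\nu R_\nu(\tau)(\mathbf x_\nu)=1\bigg\}.
\]
Then $V$ is stable under $\Phi$, and its fixed points form the range of summation in~\eqref{eqn:S} for $\lambda=1$.

\emph{Step 2: the sheaf.} Since $b\ge1$, the differential of $\Phi$ vanishes. Thus the Lang maps $y\mapsto\Phi(y)/y$ on $\mathbb T$ and $y\mapsto\Phi(y)-y$ on $\mathbb A^g$ are \'etale Galois covers with groups $\F_q^*$ and $\F_q$. Taking fibre products gives an \'etale Galois cover of $\mathbb T^N$ with group $\Gamma=(\F_q^*\times\F_q)^N$, on which $\Phi$ acts and commutes with~$\Gamma$. Let $\cL$ be the rank one sheaf of functions on this cover that transform under $\Gamma$ by the character $\prod_\nu(\alpha_\nu\times\psi)$. It comes with an isomorphism $\Phi^*\cL\to\cL$.

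If $\Phi^i$ fixes $(\mathbf x_\nu)$, then $\Phi^i$ acts on the fibre of the cover above this point as the element of $\Gamma$ with components
\begin{equation}\label{eqn:lang}
\bigg(\prod_{w=0}^{i-1}\Phi^w(\mathbf x_\nu),\;\sum_{w=0}^{i-1}\Phi^w(\mathbf x_\nu)\bigg).
\end{equation}
Taking $i=1$, we see that the trace of $\Phi$ on $\cL$ at a fixed point is the summand in~\eqref{eqn:S}. The map $\Phi$ extends to a bijective morphism of $(\mathbb P^1)^{gN}$, and the preimage of $V$ is $V$ as a set. Applying Lemma~\ref{lem:trace} to the extension by zero of $\cL|_V$, we get
\begin{equation}\label{eqn:twisted}
q^{N/2}S_1=\sum_i(-1)^i\operatorname{tr}(\Phi\mid H^i_c(V,\cL)).
\end{equation}

Next we identify $\cL$ for its usual Frobenius $\Phi^g=\Fr^m$. Since $\gcd(a,g)=1$, the first coordinates of $\mathbf x,\Phi(\mathbf x),\dots,\Phi^{g-1}(\mathbf x)$ are, in some order, $x_u^{2^{c_u}}$ for $0\le u<g$, with certain integers $c_u\ge0$. Let $x_{\nu,u}$ be the coordinates of $\mathbf x_\nu$. Taking for $i$ the multiples of $g$ in~\eqref{eqn:lang}, we find that $\cL$ has trace function
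\[
\prod_{\nu,u}\alpha_\nu^{2^{c_u}}(x_{\nu,u})\,\psi(x_{\nu,u})
\]
over $\F_q$, and its lift by norm and trace over each finite extension. Hence $\cL$ is isomorphic to the sheaf in Lemma~\ref{lem:coh} with $M=gN$ and characters $\alpha_\nu^{2^{c_u}}$.

\emph{Step 3: the cohomology.} Identify $\Z^g$ with $\Z[z]/(z^g-2^j)$ by sending the $u$-th unit vector to $z^{g-1-u}$. Then the matrix of $\tau$ is multiplication by $z$. Thus the exponent vector of $x_{\nu,u}$ in the equation of $V$ is $R_\nu(z)z^{g-1-u}$. This vector has as many nonzero entries as $R_\nu$ has nonzero coefficients, and they have magnitude at most $2^jH$. It is a multiple of the primitive vector $1$ exactly when $R_\nu$ is constant and $u=g-1$.

The characters attached to these variables are $\alpha_\nu^{2^c}$, with the same $c=c_{g-1}$ for all $\nu$. Hence~\eqref{eqn:nondeg} for $v=1$ follows from Lemma~\ref{lem:adm}, applied to the constant polynomials and to the characters $\beta_h^{2^c}$ and $\gamma_h^{2^c}$. By Lemma~\ref{lem:coh}, only degrees $i\le gN-1$ contribute to~\eqref{eqn:twisted}, and their total dimension is at most $(2^{j+1}H)^C$. By Deligne's theorem, the eigenvalues of $\Phi^g$ in these degrees have magnitude at most $q^{(gN-1)/2}$. So those of $\Phi$ have magnitude at most $q^{N/2-1/(2g)}$, which completes the proof.
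\end{proof}

We record a special case. Suppose that $\gcd(g,m)=1$ and $m>g$, and let $\rho$ be the power of two with $\rho^g\equiv2\pmod n$. Take $j=1$, let $a$ be the least positive residue of $m$ modulo $g$, and put $b=(m-a)/g$. Then $g(a\kappa+b)\equiv0\pmod m$, so the conditions on $\kappa$ hold. For fixed polynomials $P_i$ as in the proposition, we obtain
\begin{equation}\label{eqn:root}
S_1=O(q^{-1/(2g)}).
\end{equation}

These bounds will be applied as follows. Let $f$ be a characteristic polynomial, with respect to $\theta$, of a difference set $D$ in $\F_q^*$ that has Singer parameters up to complementation. Then $\abs{f(1)}=1$ and, for $u\not\equiv0\pmod n$,
\[
f(\e_u)=2\chi(D)\quad\text{and}\quad\abs{f(\e_u)}=\sqrt q,
\]
where $\chi$ is the character with $\chi(\theta)=\e_u$ and $\chi(D)=\sum_{x\in D}\chi(x)$. In particular,
\begin{equation}\label{eqn:diag}
L_f(\mathbf a,\mathbf b)=1+O(1/q)\quad\text{if $I(\mathbf a,\mathbf b)=1$}.
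\end{equation}
Now suppose that, for a generator $\xi$ of the character group and a fixed sign, $f(\e_u)=\pm\sqrt q\,X(\xi^u)$ for all but at most three $u$. If $I(\mathbf a,\mathbf b)=0$, then $L_f(\mathbf a,\mathbf b)=S_1+O(1/q)$ with $\beta_h=\xi^{\mathbf a_h}$ and $\gamma_h=\xi^{\mathbf b_h}$. Therefore
\begin{equation}\label{eqn:transfer}
\Delta_l(f)\le\max_{(\beta_h),(\gamma_h)}\abs{S_1}+O(1/q).
\end{equation}

\section{Maschietti difference sets}

The expression of the character values by Jacobi sums in the following proof is due to Evans, Hollmann, Krattenthaler, and Xiang~\cite{EHKX}.

\begin{proposition}\label{pro:mas}
If $f$ is a characteristic polynomial of a Maschietti difference set of known type in $\F_q^*$, then $\Delta_l(f)=O(q^{-1/8})$.
\end{proposition}

\begin{proof}
Since $x^k+x$ has only two zeros, $k-1$ is coprime to $n$. For nontrivial $\chi$, the substitution $y=x^{k-1}$ gives
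\[
2\chi^{k-1}(D)=\sum_x\chi^{k-1}(x^k+x)=\sum_y\chi(y)\chi^{k-1}(1+y)=\frac{G(\chi)G(\chi^{k-1})G(\chi^{-k})}q.
\]
Thus~\eqref{eqn:transfer} holds with the exponents $(1,k-1,-k)$. The substitutions $k\mapsto1/k$ and $k\mapsto1-k$ permute these exponents up to a common unit factor modulo $n$, which only changes $\xi$. It is therefore enough to consider the four listed values of $k$.

For $k=2^i$, the product reduces to $G(\chi^{k-1})$, so after a change of $\xi$ we can use the list $(1)$. For $k=6$, we can use the list $(1,5,-3)$. In both cases, Proposition~\ref{pro:small} gives $S_1=O(q^{-1/2})$. For $k=3\sigma+4$, apply~\eqref{eqn:root} with $g=2$, $\rho=\sigma$, and the polynomials
\[
1,\qquad3z+3,\qquad-3z-4.
\]
For $k=\sigma+\gamma$, apply~\eqref{eqn:root} with $g=4$, $\rho=\gamma$, and the polynomials
\[
1,\qquad z^2+z-1,\qquad-z^2-z.\qedhere
\]
\end{proof}

\section{Dillon-Dobbertin difference sets}

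Write $Q=2^k$. The character values of these sets are known (see~\cite{DD} and~\cite{DK}). We include a short derivation.

\begin{lemma}\label{lem:dd}
If $D$ is a Dillon-Dobbertin difference set and $\chi^3$ is nontrivial, then
\[
2\chi(D)=G(\chi)G(\chi^{Q+1})G(\chi^{-3})/q.
\]
\end{lemma}

\begin{proof}
We have $\gcd(Q^2-1,q^2-1)=3$, so $\phi=\chi^{Q+1}$ is nontrivial. Multiplying out shows that
\[
(x^2+x)^Q\big((x+1)^d+x^d+1\big)=(x^Q+x)^{Q+1}.
\]
Expand $\phi$ in additive characters and put $y=x^Q$ to get
\begin{align*}
2\chi(D)&=\sum_x\phi(x^Q+x)\,\overline\chi\big((x^2+x)^Q\big)\\
&=\frac1{G(\overline\phi)}\sum_{a\ne0}\overline\phi(a)\sum_y\overline\chi(y^2+y)\,\psi((a^Q+a)y).
\end{align*}
Write $a^Q+a=b^2+b$ with $b\in\F_q$. Then $\psi((a^Q+a)y)=\psi(b^2(y^2+y))$, so the inner sum equals
\[
\sum_z(1+\psi(z))\,\overline\chi(z)\psi(b^2z)=G(\overline\chi)\big(\chi(b^2)+\chi(b^2+1)\big).
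\]
Put $w=1/a$. The elements $b^2w^{Q+1}$ and $(b^2+1)w^{Q+1}$ have sum $w^{Q+1}$ and product $w^{2Q}+w^2$. They are therefore $D_{Q-1}(w)$ and $D_{Q+1}(w)$ in some order, where $D_e$ is the Dickson polynomial defined by $D_e(y+y^{-1})=y^e+y^{-e}$. Since $D_e(0)=0$, we obtain
\[
2\chi(D)=\frac{G(\phi)}{G(\chi)}\sum_{w\in\F_q}\big(\chi(D_{Q-1}(w))+\chi(D_{Q+1}(w))\big).
\]
As $y$ runs through the $(q-1)$-th and then the $(q+1)$-th roots of unity, $y+y^{-1}$ covers $\F_q$ twice. Hence $\sum_w\chi(D_e(w))$ depends only on $\gcd(e,q^2-1)$. For $e=Q\pm1$, these greatest common divisors are $1$ and $3$ in some order. Now $D_1(w)=w$ contributes $0$, and $D_3(w)=w(w+1)^2$ contributes $G(\chi)^2/G(\chi^3)$.
\end{proof}

Here $k$ can be anywhere in $(0,m/2)$, and both estimates of Section~\ref{sec:sums} are needed.

\begin{proposition}\label{pro:dd}
If $f$ is a characteristic polynomial of a Dillon-Dobbertin difference set in $\F_q^*$, then $\Delta_l(f)=O(q^{-\delta})$, where $\delta>0$ depends only on $l$.
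\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dd}, the bound~\eqref{eqn:transfer} holds with the exponents $(1,-3,Q+1)$. Put $j=m-2k$. Proposition~\ref{pro:small} gives
\[
S_1=O(Qq^{-1/2})=O(2^{-j/2}).
\]
On the other hand, the conditions of Proposition~\ref{pro:large} hold for $g=2$, $a=1$, $b=k$, and $\kappa=m-k$. Since $\rho+1\equiv\rho(Q+1)\pmod n$, we have $G(\chi^{Q+1})=G(\chi^{\rho+1})$. The polynomials $1$, $-3$, and $z+1$ therefore give
\[
S_1=O(2^{Cj}q^{-1/4}),
\]
where $C\ge1$ depends only on $l$. Use the first bound if $j\ge m/(8C)$ and the second otherwise. This proves the claim with $\delta=1/(16C)$.
\end{proof}

\section{No-Chung-Yun difference sets}

Replacing $k$ by $-k$ modulo $m$ multiplies $d$ by a power of two modulo $n$ and leaves the difference set unchanged. We may thus assume that $3k\equiv1\pmod m$. Write $Q=2^k$, so that
\[
Q^3\equiv2,\qquad d(Q+1)\equiv3,\qquad(Q+1)(Q^2-1)\equiv d\pmod n.
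\]
Each of $Q+1$, $Q^2-1$, and $d$ has greatest common divisor $e$ with $n$, where $e=1$ for odd $m$ and $e=3$ for even $m$. For $c\in\F_q$, put
\[
K(c)=\sum_{x\in\F_q}\psi(x+cx^d)\quad\text{and}\quad U(c)=\{u\in\F_q^*:cu^{Q^2-1}=1\}.
\]
We use the following result of Dillon and Dobbertin~\cite[Theorem~11]{DD}. If $m$ is even (and, as here, not divisible by $3$), then $K(c)^2=q$ when $c$ is a noncube and $K(c)^2\in\{0,4q\}$ when $c$ is a nonzero cube.

For odd $m$, the next lemma is due to Dillon~\cite{Dil}. We give a proof for both parities.

\begin{lemma}\label{lem:kasami}
For all $c\in\F_q^*$,
\begin{equation}\label{eqn:K}
K(c)^2=q\bigg(1+(-1)^m\sum_{u\in U(c)}\psi(u)\bigg).
\end{equation}
\end{lemma}

\begin{proof}
We have $K(0)=0$ and $\sum_cK(c)^2=q\sum_{x^d=y^d}\psi(x+y)$. It follows that both sides of~\eqref{eqn:K} have the same sum over $c\in\F_q^*$, namely $q^2$ for odd $m$ and $q(q-2)$ for even $m$. It is thus enough to prove the inequality $\ge$ for odd $m$ and the inequality $\le$ for even $m$.

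In this proof we write $x_i=x^{Q^i}$ for $i\in\Z$, so that $x_3=x^2$ on $\F_q$. Fix $c$ and, for $v\in\F_q^*$, put
\[
\eta(v)=v+B+B_{-1}+B_{-2},\quad\text{where $B=cv^d$}.
\]

\emph{Step 1: if $\eta(v)=1$ for some $v$, then $\Tr(u)=0$ for all $u\in U(c)$.} Put $b=B_{-2}$, so that $v=1+b+b_1+b_2$ and $v_1=v+b+b^2$. For $P=v_1+bb_1$ we have
\[
P_2+bP=v^2+bv+b^2(1+b+b_1+b_2)=vv_1.
\]
Given $u\in U(c)$, put $\beta=vv_1/u$. Then $\beta_2/\beta=cv^d=b_2$, and so $b=\beta/\beta_{-2}$. Dividing the displayed identity by $\beta$ gives $u=y_2+y$ with $y=P/\beta_{-2}$. Hence $\Tr(u)=0$.

\emph{Step 2: quadratic forms.} Let $\gamma$ run through $e$ coset representatives of the cubes in $\F_q^*$. Substituting $x=\gamma w^{Q+1}$ gives
\begin{equation}\label{eqn:forms}
K(c)=\frac1e\sum_\gamma\sum_{w\in\F_q}(-1)^{R_\gamma(w)},\qquad R_\gamma(w)=\Tr(\gamma ww_1+c\gamma^dww_3).
\end{equation}
Let $W_\gamma$ be the radical of the alternating form associated with the quadratic form $R_\gamma$. The square of the inner sum in~\eqref{eqn:forms} is $q\sum_{w\in W_\gamma}(-1)^{R_\gamma(w)}$. Let $w\ne0$ and put $v=\gamma ww_1$. Then $w\in W_\gamma$ if and only if
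\[
v+v_{-1}+B+B_{-3}=0.
\]
The left-hand side is $\eta(v)+\eta(v)_{-1}$, so this holds if and only if $\eta(v)\in\F_2$. Moreover, $R_\gamma(w)=\Tr(\eta(v))$.

\emph{Step 3: odd $m$.} Here $U(c)$ has one element $u$. If $\Tr(u)=0$, then the right-hand side of~\eqref{eqn:K} is zero and there is nothing to prove. If $\Tr(u)=1$, then $R_\gamma$ vanishes on $W_\gamma$ by Steps 1 and 2. Since $W_\gamma$ has odd dimension, $K(c)^2\ge2q$, as required.

\emph{Step 4: even $m$.} If $c$ is a noncube, then $U(c)$ is empty and~\eqref{eqn:K} holds by the quoted result. If $c$ is a cube, then $U(c)$ is a coset of $\F_4^*$. The right-hand side of~\eqref{eqn:K} is then $4q$ if $\Tr$ vanishes on $U(c)$ and $0$ otherwise. By the quoted result and Step~1, it suffices to show that $\abs{K(c)}<2\sqrt q$ whenever $\eta$ does not take the value~$1$. We claim that $\eta$ then has at most one zero. Granting this, the three radicals contain at most three nonzero elements in total, all in the same radical, and~\eqref{eqn:forms} gives $\abs{K(c)}\le\frac13(2+1+1)\sqrt q$.

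To prove the claim, we work in $\F_{q^3}$. Change $k$ modulo $m$ so that $\gcd(k,3m)=1$, which has no effect on $\F_q$. The field fixed by $x\mapsto x_2$ is $\F_4$, and $x\mapsto x_1$ acts on $\F_4$ by conjugation. Define
\begin{align*}
\Lambda(x)&=x_1+x_{-1}+cx_3+c_{-3}x_{-3},\\
H(x,y)&=xy_1+cxy_3+c_{-1}x_2y_{-1}+c_{-2}x_{-2}y_1.
\end{align*}
Direct expansion gives $H(x,y)+H(y,x)_1=y_1\Lambda(x)_1$. Hence $H$ restricts to an $\F_4$-valued Hermitian form on the $\F_4$-space $\ker\Lambda$. If $v=ww_1$ lies in $\F_q^*$, then
\[
H(w,w)=\eta(v)\quad\text{and}\quad w\Lambda(w)=\eta(v)+\eta(v)_{-1}.
\]

Suppose that $v\ne v'$ are zeros of $\eta$. Every element of $\F_q^*$ is a cube in $\F_{q^3}$ and hence a $(Q+1)$-th power. So $v=w^{Q+1}$ and $v'=w'^{\,Q+1}$, where $w,w'\in\ker\Lambda$ are isotropic and linearly independent over $\F_4$. Furthermore, $w^q=\omega w$ and $w'^{\,q}=\omega'w'$ for some $\omega,\omega'\in\F_4^*$.

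We show that $H(w,w')=0$. If $\omega\ne\omega'$, this follows from
\[
H(w,w')=H(w,w')^q=\omega\overline{\omega'}H(w,w').
\]
If $\omega=\omega'$ and $H(w,w')\ne0$, then some $w''\in w+\F_4w'$ satisfies $H(w'',w'')=1$. Then $w''^{\,Q+1}$ lies in $\F_q^*$ and $\eta$ takes the value $1$ there, contrary to assumption.

Thus $H(x,y)=0$ for all $x,y\in\{w,w'\}$. But $H$ is a bilinear pairing of the vectors $(x_{-2},x,x_2)$ and $(y_{-1},y_1,y_3)$ with determinant $cc_{-1}c_{-2}\ne0$. Since $w'/w\notin\F_4$, the vectors obtained from $w$ and $w'$ span a plane on either side. Two planes cannot be orthogonal under a nondegenerate pairing of three-dimensional spaces. This contradiction proves the claim.
\end{proof}

\begin{proposition}\label{pro:ncy}
If $f$ is a characteristic polynomial of a No-Chung-Yun difference set in $\F_q^*$, then $\Delta_l(f)=O(q^{-1/6})$.
\end{proposition}

\begin{proof}
Let $\chi^3$ be nontrivial. Multiply~\eqref{eqn:K} by $\overline\chi(c)$ and sum over $c\in\F_q^*$. The right-hand side becomes $(-1)^mq\,G(\chi^{Q^2-1})$. With $x=zw$ and $y=z(w+1)$, the left-hand side becomes
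\[
G(\overline\chi)\sum_{x,y}\psi(x+y)\chi(x^d+y^d)=G(\overline\chi)G(\chi^d)\sum_w\chi\big((w+1)^d+w^d\big).
\]
The last sum is $2\chi(D)$, and therefore
\[
2\chi(D)=(-1)^m\,G(\chi)G(\chi^{Q^2-1})G(\chi^{-d})/q.
\]
Now combine~\eqref{eqn:transfer} with~\eqref{eqn:root} for $g=3$, $\rho=Q$, and the polynomials $1$, $z^2-1$, and $-z^2+z-1$.
\end{proof}

\section{Gordon-Mills-Welch difference sets}

The last estimate is needed only for Theorem~\ref{thm:norms}.

\begin{proposition}\label{pro:gmw}
If $f$ is a characteristic polynomial of a Gordon-Mills-Welch difference set in $\F_q^*$, then $\Delta_l(f)=O(q^{-1/4})$.
\end{proposition}

\begin{proof}
Let $\xi$ be the character with $\xi(\theta)=\e_1$. By~\cite[Lemma~5.2]{GS}, we have $f(\e_u)=C_uG(\xi^u)$, where $\abs{C_u}=1$ and $C_u$ depends only on $u$ modulo $q_0-1$. By~\eqref{eqn:diag}, we may assume that $I(\mathbf a,\mathbf b)=0$. Fourier expansion modulo $q_0-1$ gives
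\[
\prod_{h=1}^lC_{u+\mathbf a_h}\overline{C_{u+\mathbf b_h}}=\sum_{\lambda\in\F_{q_0}^*}c(\lambda)\,\xi^u(\lambda),\quad\text{where $\sum_\lambda\abs{c(\lambda)}^2=1$}.
\]
Hence $L_f(\mathbf a,\mathbf b)=(q/n)^l\sum_\lambda c(\lambda)S_\lambda$, with $S_\lambda$ formed from the list $(1)$. By the Cauchy-Schwarz inequality, $\sum_\lambda\abs{c(\lambda)}\le\sqrt{q_0}\le q^{1/4}$. Proposition~\ref{pro:small} completes the proof.
\end{proof}

For $l=2$, a bound $O(q^{-1/2})$ is stated in~\cite[Proposition~5.3]{GS}. The proof in the arXiv version treats the average of the characters trivial on $\F_{q_0}^*$ as the indicator function of $\{1\}$, whereas it is the indicator function of $\F_{q_0}^*$. Proposition~\ref{pro:gmw} avoids this step, and its weaker bound suffices for~\cite[Theorem~2.1]{GS}.

\end{document}
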